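\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\on}{\operatorname}
\newcommand{\Br}{\on{Br}}\newcommand{\ind}{\on{ind}}
\newcommand{\inv}{\on{inv}}\newcommand{\Res}{\on{Res}}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sB}{\mathscr B}\newcommand{\sC}{\mathscr C}
\newcommand{\sM}{\mathscr M}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\AAA}{\mathbb A}

\begin{document}

\title[Weak approximation on moduli spaces of bundles]
{Weak approximation on moduli spaces of bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weak approximation for the moduli space of stable bundles of given
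rank and determinant over a curve of genus $\geq 2$ defined over a number
field, with no coprimality assumption, and for the moduli space of symplectic
bundles. For parabolic bundles weak approximation can fail, and we prove that
the Brauer--Manin obstruction is the only one. This establishes
Colliot-Th\'el\`ene's conjecture for these varieties. The proof parametrizes
the points with a given Brauer class by Hecke modifications of a fixed twisted
bundle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Colliot-Th\'el\`ene's conjecture and moduli of bundles}

In \cite{CT03}, J.-L.\ Colliot-Th\'el\`ene formulated the following
conjecture. Let $k$ be a number field and let $X$ be a smooth, projective,
geometrically rationally connected variety over $k$. For $B$ a subgroup of
$\Br(X)$, denote by $X(\AAA_k)^B$ the set of all $(P_v)$ in $\prod_v X(k_v)$
such that $\sum_v \inv_v b(P_v)=0$ for each $b$ in $B$. This set is closed and
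contains $X(k)$. The conjecture is that $X(k)$ is dense in
$X(\AAA_k)^{\Br(X)}$.

A smooth variety $M$ satisfies {\it weak approximation} if $M(k)$ is dense in
$\prod_{v\in S}M(k_v)$ for each finite set $S$ of places. The conjecture then
holds for the smooth projective models of $M$.

Let $C$ be a smooth, projective, geometrically connected curve over $k$, of
genus $g\geq2$. We do not assume that $C$ has a rational point. We will
consider pairs $(E,\psi)$, where $E$ is a vector bundle of rank $r\geq 2$ over
$C$ and $\psi:\Lambda^mE\to L$ is a nondegenerate form, in two cases:

a) the {\it linear case}: $m=r$, $L$ is any line bundle over $C$, and $\psi$
is an isomorphism;

b) the {\it symplectic case}: $m=2$, $r$ is even, $L=\cO_C$, and $\psi$ is a
symplectic form.

In the linear case, we call $(E,\psi)$ stable if $E$ is geometrically stable.
In the symplectic case, we call it stable if it is geometrically a stable
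$Sp_r$-bundle with automorphism group $\{\pm1\}$. The stable pairs form a
nonempty open substack $\sM$ of the stack of all pairs. Their coarse moduli
space $M$ is a smooth, geometrically unirational variety, and $\sM\to M$ is a
$\mu_m$-gerbe (see \cite{BH,L2}). Let us denote by $\omega\in\Br(M)$ the class
of this gerbe. For $K$ an extension of $k$ and $P$ in $M(K)$, the class
$\omega(P)\in\Br(K)[m]$ vanishes iff $P$ comes from a pair defined over $K$.

\subsection{Main results}

\subsubsection{Weak approximation}

\begin{thm}\label{thm:wa}
In both cases, and for all $k$, $C$, $r$ and $L$, the variety $M$ has rational
points and satisfies weak approximation.
\end{thm}

For example, if $C$ is a smooth plane quartic, $r=2$ and $L=\cO_C$, then $M$
is the smooth locus of the Coble quartic hypersurface in $\PP^7$ (\cite{NR}).

When $r$ and $\deg L$ are not coprime, the bundles defined over $k$ do not
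suffice for Thm.\ \ref{thm:wa}. Indeed, $\omega$ is locally constant on
$M(k_v)$, and we will see that it takes nonzero values there for infinitely
many $v$. We therefore have to construct rational points $P$ with
$\omega(P)\neq0$.

\subsubsection{Parabolic bundles and the Brauer--Manin obstruction}

In the linear case, let $\Sigma$ be a finite set of closed points of $C$, and
let us fix integers $0<r_{y,1}<\cdots<r_{y,s_y}<r$ for each $y$ in $\Sigma$.
Let $M_\Sigma$ be the moduli space of stable pairs endowed, for each $y$ in
$\Sigma$, with a flag of subspaces of $E_y$ of these dimensions. It is a
twisted flag bundle over $M$, and we still write $\omega$ for the pull-back of
$\omega$. Since the stack of all pairs with flags is geometrically
irreducible, every nonempty moduli space of stable parabolic bundles of this
type with determinant $L$ is birational to $M_\Sigma$, whatever the weights.
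In the symplectic case we take $\Sigma=\emptyset$.

\begin{thm}\label{thm:bm}
Let $X$ be a smooth projective variety birational to $M_\Sigma$, and let us
set $B=\ZZ\omega\cap\Br(X)\subset\Br(k(X))$. Then $X(k)$ is dense in
$X(\AAA_k)^B$. In particular, Colliot-Th\'el\`ene's conjecture holds for $X$.
\end{thm}

The obstruction can be nontrivial:

\begin{prop}\label{prop:ex}
Let $k=\QQ$ and let $C$ be the curve $u^2=t(t^4+1)$. Consider the linear case
with $r=4$ and $L=\cO_C$. Let $\Sigma$ consist of the closed point
$u=t^4+1=0$, the flag at this point being a line. Then $M_\Sigma(\QQ)$ is
nonempty, and it is not dense in $M_\Sigma(\QQ_2)$.
\end{prop}

\subsubsection{Points with a given Brauer class}

For $\beta$ in $\Br(K)[m]$ and $K'$ an extension of $K$, let us set
$$
M_\Sigma(K')^\beta=\{P\in M_\Sigma(K')\ |\ \omega(P)=\beta_{K'}\}.
$$
The above results will be derived from the following local-global principle.

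\begin{thm}\label{thm:beta}
Let $\beta$ belong to $\Br(k)[m]$, and assume that $M_\Sigma(k_v)^\beta$ is
nonempty for each place $v$. Then $M_\Sigma(k)^\beta$ is dense in
$\prod_vM_\Sigma(k_v)^\beta$.
\end{thm}

\subsection{Generalization to twisted forms}

Let $\sC\to C$ be a $\mu_m$-gerbe which is neutral over $\bar k$, and let
$\alpha\in\Br(C)$ be its class. Replacing bundles over $C$ by $\sC$-twisted
bundles, we obtain a $k$-form $M^\sC_\Sigma$ of $M_\Sigma$ (see \cite{L2}),
with its own class $\omega$. By the index of an element of $\Br(C)$, we mean
its index over $k(C)$.

\begin{thm}\label{thm:tw}
Let $\Lambda$ be the set of all $\beta$ in $\Br(k)[m]$ such that
$M^\sC_\Sigma(k_v)^\beta$ is nonempty for each $v$.

1) For $\beta$ in $\Lambda$, the set $M^\sC_\Sigma(k)^\beta$ is nonempty iff
$\ind(\alpha+\beta)$ divides $r$. It is then dense in
$\prod_vM^\sC_\Sigma(k_v)^\beta$.

2) If $\ind(\alpha+\beta)$ divides $r$ for each $\beta$ in $\Lambda$, then
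Colliot-Th\'el\`ene's conjecture holds for the smooth projective models of
$M^\sC_\Sigma$. This hypothesis is satisfied in the symplectic case when
$\ind(\alpha)$ divides $r/2$.
\end{thm}

\subsection{Comparison with earlier work}

In the linear case with $r$ and $\deg L$ coprime, A.\ King and A.\ Schofield
proved that $M$ is geometrically rational (\cite{KS}), and N.\ Hoffmann
obtained rationality results over nonclosed fields (\cite{Ho}). Weak
approximation follows whenever $M$ is $k$-rational. Outside the coprime case,
the method of \cite{KS} only reduces the birational study of $M$ to degree
zero. We know of no earlier proof of Thm.\ \ref{thm:wa} in this range, except
for $g=r=2$, where $M$ is open in $\PP^3$.

The closest work is that of M.\ Lieblich (\cite{L2}). He related the Hasse
principle for twisted forms of the coprime moduli spaces to the period-index
problem on arithmetic surfaces. Thm.\ \ref{thm:tw} shows that the index is the
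only global obstacle in each class $\beta$, for arbitrary degree, and for
approximation as well as existence. The fact that twisting by a constant gerbe
changes the stack but not the coarse space is used in \cite{KL,L2}.

The parametrization of sect.\ \ref{sect:hecke} is a twisted version of that of
A.\ Tyurin (\cite{T}), written in terms of Hecke modifications as in
\cite{ER}. We let the modification divisor move in a linear system and apply
the Hasse principle over its residue fields. This device is used for
zero-cycles on Severi--Brauer fibrations in \cite{CT00,Fr}. The passage from
Thm.\ \ref{thm:beta} to Thm.\ \ref{thm:bm} follows the descent method of
\cite{CTSa}, with a gerbe in place of a torsor, and uses D.\ Harari's formal
lemma (\cite{Ha}).

\subsection{Open problems}

1) We do not prove the index hypothesis of Thm.\ \ref{thm:tw} in general. The
conjecture therefore remains open for arbitrary twisted forms.

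2) We assume that $L$ is a line bundle over $C$. One would like to allow any
Galois-invariant divisor class.

3) One would also like to treat principal bundles under the other simply
connected groups. Their torsors need not be generically trivial, so
modifications of a single bundle need not reach all local points.

\section{Twisted bundles}\label{sect:tw}

\subsection{Conventions}

Let us fix our conventions; see \cite{L1} for twisted sheaves. Let $K$ be an
extension of $k$, let $\beta$ belong to $\Br(K)[m]=H^2(K,\mu_m)$, and let
$\sB$ be a $\mu_m$-gerbe over $K$ of class $\beta$. A {\it $\beta$-twisted
bundle} over a $K$-scheme $T$ is a vector bundle over $T\times\sB$ on which
$\mu_m$ acts by the tautological character. When $T=\on{Spec}K$, we speak of a
$\beta$-twisted vector space. These spaces form a semisimple category with one
simple object, whose dimension is $\ind(\beta)$. Over $\bar K$, the choice of
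a point of $\sB$ identifies twisted bundles with ordinary ones.

If $A$ and $E$ are $\beta$-twisted bundles over $T$, then $\mu_m$ acts
trivially on $\sHom(A,E)$, on $\Lambda^jA$ for $j$ divisible by $m$, and on
the flag bundles of $A$. All of these therefore descend to $T$.

A {\it $\beta$-twisted object} over $K$ is a triple $(E,\psi,F)$, where $E$ is
a $\beta$-twisted bundle of rank $r$ over $C_K$, $\psi:\Lambda^mE\to L$ is
nondegenerate, and $F$ is a system of flags of twisted subbundles of
$E_{|\Sigma_K}$ of the prescribed ranks.

\begin{lemma}\label{lemma:points}
$M_\Sigma(K)^\beta$ is the set of moduli points of stable $\beta$-twisted
objects over $K$.
\end{lemma}

{\em Proof.} Let $\sM_\Sigma\to M_\Sigma$ be the moduli gerbe. A stable
$\beta$-twisted object is a morphism $\sB\to\sM_\Sigma$ inducing the identity
on $\mu_m$. If its moduli point is $P$, it is a morphism of $\mu_m$-gerbes
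from $\sB$ to the fiber of $\sM_\Sigma$ at $P$. Such a morphism exists iff
these two gerbes have the same class, that is, iff $\beta=\omega(P)$.
\hfill\qed\medskip

\subsection{Twisted flag varieties}

We will use the following results of class field theory. For $K$ a number
field, the sequence
\begin{equation}\label{abhn}
0\to\Br(K)\to\bigoplus_w\Br(K_w)\xrightarrow{\ \sum\inv_w\ }\QQ/\ZZ\to0
\end{equation}
is exact. Over $K$ and over each $K_w$, the index of a Brauer class equals its
order. The index of an element of $\Br(K)$ is therefore the least common
multiple of its local indices.

\begin{lemma}\label{lemma:flags}
Let $K$ be a number field and let $Y$ be the variety of flags of a given type
in a $\beta$-twisted vector space over $K$. If $Y(K_w)\neq\emptyset$ for each
place $w$, then $Y(K)$ is dense in $\prod_wY(K_w)$.
\end{lemma}

{\em Proof.} By semisimplicity, $Y$ has a point over an extension $K'$ iff
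$\ind(\beta_{K'})$ divides the dimension of each member of the flag. This
holds for each $K_w$, hence for $K$. Now $Y$ is a projective homogeneous space
of a connected reductive group and has a $K$-point, so it is $K$-rational
(\cite{Bo}, Thm.\ 21.20). A smooth rational variety satisfies weak
approximation. \hfill\qed\medskip

\section{Hecke parametrization of twisted objects}\label{sect:hecke}

In this section, $K$ is any extension of $k$, and $A$ is a $\beta$-twisted
bundle of rank $r$ over $C_K$.

\subsection{The variety $H_A$}

Let $\theta$ be a section of the ordinary bundle $\sHom(\Lambda^mA,L)$. Let us
set $\delta(\theta)=\theta$ in the linear case, and
$\delta(\theta)=\on{Pf}(\theta)$ in the symplectic case. Then $\delta(\theta)$
is a section of the line bundle $\sHom(\Lambda^rA,L)$, and it vanishes exactly
where $\theta$ is degenerate.

Let $U_A$ be the open subset of the affine space
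$H^0(C_K,\sHom(\Lambda^mA,L))$ where $\delta(\theta)$ is not identically zero,
and its divisor $D_\theta$ is reduced and disjoint from $\Sigma$. The
universal divisor $\cD\subset C\times U_A$ is finite and etale over $U_A$.

Let $R\subset A_{|\cD}$ be the radical of the universal form, that is, the
kernel of the contraction
$$
A_{|\cD}\to(\Lambda^{m-1}A^*\otimes L)_{|\cD}.
$$
In the linear case this map is zero. In the symplectic case its corank at each
point is even and positive, and it is at most $2$ because
$\det\theta=\on{Pf}(\theta)^2$ vanishes to order $2$. As $\cD$ is reduced, $R$
is in both cases a twisted subbundle of rank $m$. Let $\PP(R)\to\cD$ be its
bundle of lines.

For $y$ a point of $\Sigma_K$, let $Y_y$ be the variety of flags of the
prescribed type in $A_y$. Let us set
$$
H_A=\Res_{\cD/U_A}\PP(R)\times\prod_{y\in\Sigma_K}\Res_{K(y)/K}Y_y,
$$
where $\Res$ denotes Weil restriction. A point of $H_A$ is a triple
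$(\theta,\ell,F)$, where $\theta$ is a point of $U_A$, $\ell$ is a line
subbundle of $R_{|D_\theta}$, and $F$ is a system of flags in $A$ along
$\Sigma$.

The projection $\pi:H_A\to U_A$ is smooth, and its geometric fibers are
products of projective spaces and flag varieties. So $H_A$ is smooth, and it
is geometrically irreducible if it is nonempty. For $\theta$ in $U_A(K)$, we
have
\begin{equation}\label{fiber}
\pi^{-1}(\theta)=\prod_{y\in D_\theta\cup\Sigma_K}\Res_{K(y)/K}Y_y,
\end{equation}
where we set $Y_y=\PP(R_y)$ for $y$ a closed point of $D_\theta$.

\subsection{The map $\cH_A$}

To a point $(\theta,\ell,F)$ of $H_A$, let us attach the Hecke modification
$$
E=\on{Ker}\big(A(D_\theta)\to(A_{|D_\theta}/\ell)\otimes\cO(D_\theta)\big).
$$
This construction makes sense in families.

\begin{lemma}\label{lemma:ext}
$E$ is a $\beta$-twisted bundle, and $\theta$ extends to a nondegenerate form
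$\psi:\Lambda^mE\to L$.
\end{lemma}

{\em Proof.} The statement is etale local, so we may forget the twisting. It
is clear outside $D_\theta$. Let $z$ be a local equation of $D_\theta$, and
let $e_1,\ldots,e_r$ be a local basis of $A$ such that $e_1$ generates $\ell$
along $D_\theta$. Then $z^{-1}e_1,e_2,\ldots,e_r$ is a basis of $E$. Since
$\ell\subset R$, the contraction of $\theta$ with $e_1$ is divisible by $z$.
So $\theta$ extends to a regular form $\psi$ on $E$. In these bases,
$\delta(\psi)=z^{-1}\delta(\theta)$, which is invertible.
\hfill\qed\medskip

Since $E=A$ near $\Sigma$, we obtain a family $(E,\psi,F)$ of $\beta$-twisted
objects parametrized by $H_A$. Let $H_A^\circ\subset H_A$ be the open subset
where they are stable. The classifying map $H_A^\circ\times\sB\to M_\Sigma$
factors through a morphism
$$
\cH_A:H_A^\circ\to M_\Sigma,
$$
because $M_\Sigma$ is a scheme. By Lemma \ref{lemma:points}, we have
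\begin{equation}\label{image}
\cH_A(H_A^\circ(K'))\subset M_\Sigma(K')^\beta
\end{equation}
for each extension $K'$ of $K$.

\subsection{Lifting of points}

Let us fix an ample line bundle $\cO(1)$ over $C$.

\begin{prop}\label{prop:lift}
Let $K'$ be an extension of $K$, and let $(E,\psi,F)$ be a $\beta$-twisted
object over $K'$. For all large enough $n$, it is isomorphic to the object
attached to a $K'$-point of $H_{A(-n)}$.
\end{prop}

{\em Proof.} Let us set $V=\sHom(A(-n),E)$. This is an ordinary vector bundle
over $C_{K'}$. For $n$ large, its global sections generate its $1$-jets at
each geometric point of $C$.

Write such a jet as $M_0+zM_1$, where $M_0,M_1$ are $r\times r$ matrices. The
jets such that $\det(M_0+zM_1)\equiv0$ modulo $z^2$ form a subset of
codimension $\geq2$. Indeed, the condition $\on{rk}M_0\leq r-2$ has codimension
$4$. The condition $\on{rk}M_0=r-1$ has codimension $1$, and the vanishing of
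the coefficient of $z$ is then a nontrivial linear condition on $M_1$.

As $C$ has dimension $1$, the sections $\phi$ of $V$ such that $\det\phi$ has
only simple zeroes form a nonempty open subset of the affine space $H^0(V)$.
So do the sections which are invertible along $\Sigma$. Since $K'$ is
infinite, some $\phi$ defined over $K'$ has both properties.

Let us set $\theta=\phi^*\psi$. Then $\delta(\theta)=\delta(\psi)\det\phi$, so
$\theta$ belongs to $U_{A(-n)}(K')$ and $D_\theta$ is the divisor of
$\det\phi$. The cokernel of $\phi$ has length one at each geometric point of
$D_\theta$. Therefore $\ell=\on{Ker}(\phi_{|D_\theta})$ is a line subbundle,
and $\phi$ extends to an isomorphism from the modification of $A(-n)$ along
$\ell$ to $E$. Moreover, $\ell$ is contained in the radical of $\phi^*\psi$.
The required point is $(\theta,\ell,\phi^{-1}(F))$. \hfill\qed\medskip

\begin{corollary}\label{cor:local}
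Let $v$ be a place of $k$ and let $\beta$ belong to $\Br(k_v)[m]$. If there
exists a $\beta$-twisted object over $k_v$, stable or not, then
$M_\Sigma(k_v)^\beta\neq\emptyset$.
\end{corollary}

{\em Proof.} Take $K=k_v$, and let $A$ be the bundle underlying the given
object. Apply Prop.\ \ref{prop:lift} to this object, and also to a stable
object over $\bar K$. For $n$ large, we find that $H_{A(-n)}$ has a $K$-point
and that $H^\circ_{A(-n)}$ is nonempty. As $H_{A(-n)}$ is smooth and
geometrically irreducible, the implicit function theorem shows that its
$K$-points are Zariski dense. We conclude by (\ref{image}).
\hfill\qed\medskip

\section{Points with a given Brauer class (proof of Thm.\ \ref{thm:beta})}
\label{sect:beta}

Let $S$ be a finite set of places, and let $O_v$ be a nonempty open subset of
$M_\Sigma(k_v)^\beta$ for each $v$ in $S$. We have to find a point of
$M_\Sigma(k)^\beta$ lying in each $O_v$. Since all $M_\Sigma(k_v)^\beta$ are
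nonempty, we may enlarge $S$. We will assume that $S$ contains the archimedean
places, and that $\beta_v=0$ for $v\notin S$.

\subsection{Choice of $A$}

The index of $\beta$ equals its order, so it divides $r$. There is therefore a
$\beta$-twisted vector space $V$ of dimension $r$ over $k$. Let us set
$A=V\otimes\cO(-n)$. By Lemma \ref{lemma:points} and Prop.\ \ref{prop:lift},
we can choose a single $n$ such that
$$
W_v=\{h\in H_A^\circ(k_v)\ |\ \cH_A(h)\in O_v\}
$$
is nonempty for each $v$ in $S$. By (\ref{image}), $W_v$ is open in
$H_A(k_v)$.

\subsection{Choice of the divisor}

As $\pi$ is smooth, $\pi(W_v)$ is open in $U_A(k_v)$. Since $U_A$ is open in
an affine space, there exists $\theta$ in $U_A(k)$ lying in $\pi(W_v)$ for
each $v$ in $S$. Let us set $Z=\pi^{-1}(\theta)$. Then $W_v\cap Z(k_v)$ is a
nonempty open subset of $Z(k_v)$ for $v$ in $S$.

\subsection{Choice of the lines and flags}\label{sect:lines}

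By (\ref{fiber}), we have
$$
Z(k)=\prod_yY_y(k(y)),\qquad Z(k_v)=\prod_y\prod_{w|v}Y_y(k(y)_w),
$$
where $y$ runs over the closed points of $D_\theta\cup\Sigma$. Each $Y_y$ is a
flag variety of a $\beta$-twisted vector space over the number field $k(y)$.
It has points at the places above $S$, because $Z(k_v)\neq\emptyset$ for $v$
in $S$. It has points at the other places, because $\beta$ vanishes there.

By Lemma \ref{lemma:flags}, $Z(k)$ is dense in $\prod_{v\in S}Z(k_v)$. Some
point $h$ of $Z(k)$ therefore lies in each $W_v$. Since $S$ is nonempty, $h$
belongs to $H_A^\circ(k)$. By (\ref{image}), $\cH_A(h)$ belongs to
$M_\Sigma(k)^\beta$, and it lies in each $O_v$. \hfill\qed

\section{Weak approximation (proof of Thm.\ \ref{thm:wa})}

In this section, $\Sigma$ is empty. Let us set $e=\gcd(r,\deg L)$ in the
linear case, and $e=2$ in the symplectic case. In both cases $e$ divides $m$.

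\subsection{The local values of $\omega$}

\begin{lemma}\label{lemma:values}
1) For each extension $K$ of $k$ and each $P$ in $M(K)$, we have
$e\omega(P)=0$.

2) For each place $v$, the set $M(k_v)^0$ is nonempty.

3) There are infinitely many finite places $v$ such that $M(k_v)^\gamma$ is
nonempty for each $\gamma$ in $\Br(k_v)[e]$.
\end{lemma}

{\em Proof.} 1) We know that $m\omega(P)=0$, which settles the symplectic
case. In the linear case, let $E$ be an $\omega(P)$-twisted bundle
representing $P$. Then $H^0(E)$ and $H^1(E)$ are $\omega(P)$-twisted vector
spaces. So the index of $\omega(P)$ divides $\chi(E)=\deg L+r(1-g)$. The order
of $\omega(P)$ then divides both $r$ and $\deg L$.

2) Apply Cor.\ \ref{cor:local} to $L\oplus\cO_C^{r-1}$ in the linear case, and
to the trivial symplectic bundle in the symplectic case.

3) Let $V$ be a $\gamma$-twisted vector space of dimension $e$ over $k_v$. In
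the symplectic case, $\Lambda^2V$ is an ordinary one-dimensional space. So $V$
has a symplectic form, and $(V\otimes\cO_C)^{r/2}$ is a $\gamma$-twisted
object, for any $v$.

In the linear case, $e$ divides $\deg L$, so $L$ has an $e$th root $L_0$ over
some finite Galois extension of $k$. Infinitely many finite places $v$ split
completely in this extension. For such a place, $L_0$ is defined over $k_v$,
and
$$
E=V\otimes(L_0\oplus\cO_C^{r/e-1})
$$
is a $\gamma$-twisted bundle of rank $r$. Its determinant is
$(\det V)^{\otimes r/e}\otimes L_0^{\otimes e}$. The first factor is an
ordinary one-dimensional space, so $\det E\simeq L$.

In both cases we conclude by Cor.\ \ref{cor:local}. \hfill\qed\medskip

\subsection{End of the proof}

Let $S$ be a finite set of places and let $P_v$ belong to $M(k_v)$ for $v$ in
$S$. Choose a place $v_0\notin S$ as in Lemma \ref{lemma:values}, 3). By
(\ref{abhn}), there exists $\beta$ in $\Br(k)$ such that
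$$
\beta_v=\omega(P_v)\ \text{ for }v\in S,\qquad
\inv_{v_0}\beta=-\sum_{v\in S}\inv_v\omega(P_v),
$$
and $\beta_v=0$ at all other places. By Lemma \ref{lemma:values}, 1), the
class $e\beta$ vanishes at each place, so $e\beta=0$. The set $M(k_v)^\beta$
contains $P_v$ for $v$ in $S$, and it is nonempty for $v\notin S$ by parts 2)
and 3) of the same Lemma. By Thm.\ \ref{thm:beta}, $M(k)^\beta$ is nonempty
and has points arbitrarily close to $(P_v)_{v\in S}$. \hfill\qed

\section{The Brauer--Manin obstruction for parabolic bundles}

\subsection{Proof of Thm.\ \ref{thm:bm}}\label{sect:bm}

We will use Harari's formal lemma in the following form (\cite{Ha}; see
\cite{CTS}, sect.\ 13.4).

\begin{lemma}\label{lemma:formal}
Let $X$ be a smooth, projective, geometrically integral variety over $k$, let
$X'$ be a dense open subset, and let $\Gamma$ be a finite subgroup of
$\Br(X')$. Let $(P_v)$ be an adelic point of $X'$ orthogonal to
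$\Gamma\cap\Br(X)$, and let $S$ be a finite set of places. Then there exists
an adelic point $(Q_v)$ of $X'$, orthogonal to $\Gamma$, such that $Q_v=P_v$
for $v$ in $S$.
\end{lemma}

Let $X'$ be a common dense open subset of $X$ and $M_\Sigma$, and let us set
$\Gamma=\ZZ\omega\subset\Br(X')$. Let $(P_v)$ be a point of $X(\AAA_k)^B$,
which we wish to approximate at a finite set $S$ of places.

We first replace it by an adelic point of $X'$. Enlarge $S$ so that, for
$v\notin S$, the elements of the finite group $B$ vanish on $X(k_v)$, and a
fixed integral model of $X'$ has $\cO_v$-points. (The latter holds for almost
all $v$, by the Lang--Weil estimates and Hensel's lemma.) For $v\notin S$,
replace $P_v$ by such a point. For $v$ in $S$, replace $P_v$ by a nearby point
of $X'(k_v)$. The elements of $B$ are locally constant on $X(k_v)$, so the new
point is still orthogonal to $B$.

Let $(Q_v)$ be given by Lemma \ref{lemma:formal}. Almost all $\omega(Q_v)$
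vanish, and $\sum_v\inv_v\omega(Q_v)=0$. By (\ref{abhn}), there exists $\beta$
in $\Br(k)[m]$ with $\beta_v=\omega(Q_v)$ for each $v$. Then $Q_v$ belongs to
$M_\Sigma(k_v)^\beta$ for each $v$. Thm.\ \ref{thm:beta} yields rational
points of $M_\Sigma$ arbitrarily close to $(P_v)_{v\in S}$. Those which are
close enough lie in $X'$, hence in $X$. \hfill\qed

\subsection{Proof of Prop.\ \ref{prop:ex}}

The trivial bundle, with any line at $\Sigma$, is an untwisted object. By
Cor.\ \ref{cor:local} and Thm.\ \ref{thm:beta} with $\beta=0$, the set
$M_\Sigma(\QQ)$ is nonempty.

The residue field of the marked point is $K=\QQ(\zeta_8)$, with Galois group
$(\ZZ/2)^2$. Its local degree is $4$ at the prime $2$. At the other places the
decomposition groups are cyclic, so the local degrees are at most $2$.

Let $P$ belong to $M_\Sigma(\QQ)$. The line at the marked point is an
$\omega(P)$-twisted vector space of dimension one over $K$, so $K$ splits
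$\omega(P)$. Therefore $2\inv_v\omega(P)=0$ for $v\neq2$. By (\ref{abhn}), we
get $2\inv_2\omega(P)=0$.

On the other hand, let $\gamma\in\Br(\QQ_2)$ have invariant $1/4$, and let $V$
be a $\gamma$-twisted vector space of dimension $4$. The bundle
$V\otimes\cO_C$ has trivial determinant. Its fiber at the marked point
contains a line, because $\QQ_2(\zeta_8)$ splits $\gamma$. By Cor.\
\ref{cor:local}, the open subset $M_\Sigma(\QQ_2)^\gamma$ of $M_\Sigma(\QQ_2)$
is nonempty. It contains no rational point. \hfill\qed

\section{Twisted forms (proof of Thm.\ \ref{thm:tw})}

A $\beta$-twisted bundle now means a bundle over $\sC\times\sB$ on which both
copies of $\mu_m$ act by the tautological character. Equivalently, it is a
twisted bundle for a $\mu_m$-gerbe over $C_K$ with Brauer class
$\alpha+\beta$. For such bundles, $\sHom(A,E)$, $\Lambda^mA$, $\Lambda^rA$ and
the flag bundles still descend to the curve. Over $\bar K$, they are again
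identified with ordinary bundles, because $\sC$ is geometrically neutral. So
Lemma \ref{lemma:points} and sect.\ \ref{sect:hecke} hold without change. The
fiber of a $\beta$-twisted bundle at a closed point $y$ is now a twisted
vector space of class $(\alpha+\beta)(y)$.

Let us prove 1). If $M_\Sigma^\sC(k)^\beta$ is nonempty, there exists a
$\beta$-twisted bundle of rank $r$. Its generic fiber shows that
$\ind(\alpha+\beta)$ divides $r$.

Conversely, assume that $\ind(\alpha+\beta)$ divides $r$. Then there is a
twisted vector space of dimension $r$ over $k(C)$. It extends to a
torsion-free coherent twisted sheaf $A_0$, which is locally free since $C$ is
a smooth curve. We repeat sect.\ \ref{sect:beta} with $A=A_0(-n)$.

The only other change is in the choice of $S$. Take it so large that $C$ has a
smooth projective model over the ring of $S$-integers, and that $\alpha+\beta$
extends to the Brauer group of this model. Let $y$ be any closed point of $C$,
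and let $w$ be a place of $k(y)$ not above $S$. By properness, the map
$\on{Spec}k(y)_w\to C$ extends to an $\cO_w$-point of the model. Since
$\Br(\cO_w)=0$, the class $(\alpha+\beta)(y)$ vanishes at $w$. The varieties
$Y_y$ of sect.\ \ref{sect:lines} therefore have points at all places not above
$S$, whatever the choice of $\theta$. The rest of the proof is unchanged.

Let us prove 2). The class $\beta$ constructed in sect.\ \ref{sect:bm} belongs
to $\Lambda$. So the same argument applies, with 1) in place of Thm.\
\ref{thm:beta}. Finally, in the symplectic case $\ind(\beta)$ divides $2$, so
$\ind(\alpha+\beta)$ divides $2\ind(\alpha)$. \hfill\qed

\end{document}
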